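\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gw}{\Omega}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp decay of Hardy-weights]{The sharp decay at infinity of Hardy-weights and the existence of optimal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{r}\'{\i}k and Pinchover showed that every Hardy-weight $W$ of a $(p,A)$-Laplacian with a potential is integrable at infinity against $\phi^p$, where $\phi$ is a positive solution of minimal growth. We prove that for any positive supersolution $u$ near infinity the integral of $W\phi^p$ over $\{u>t\phi\}$ is $O(t^{-\alpha_p})$, with an explicit exponent which is optimal for every $1<p<\infty$. For each subcritical operator we determine all the weights that can replace $\phi^p$, and the resulting integrability conditions characterize Hardy-weights up to a constant factor. For nonsymmetric linear operators the optimal rate is $t^{-1}\log t$. Finally, every subcritical operator of either class admits a smooth, strictly positive, optimal Hardy-weight.

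\medskip
\noindent 2020 {\em Mathematics Subject Classification.} Primary 35A23; Secondary 35B09, 35J08, 35J92.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $L$ be a nonnegative elliptic operator in a domain $\Gw\subset\R^N$. A Hardy-weight for $L$ is a function $W\geq0$ such that $L-W$ is still nonnegative. For the $(p,A)$-Laplacian with a potential, Kova\v{r}\'{\i}k and Pinchover \cite[Theorems~3.1 and 3.2]{kp} proved that every such weight satisfies
\begin{equation}\label{eq-kp}
\int_{\Gw\setminus\K}W\phi^p\dx<\infty .
\end{equation}
Here $\K$ is a large compact set and $\phi$ is a positive solution of minimal growth at infinity. Das and Pinchover \cite{dasp} rederived \eqref{eq-kp} from a capacitary characterization of Hardy-weights. The result was also extended to the $\mathcal A$-Laplacian \cite[Theorem~7.9]{hpr} and to graphs \cite{dkp1,f}. In all these versions the integral weight is $\phi^p$.

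\smallskip

We determine how far \eqref{eq-kp} can be strengthened. Let $u$ be any positive supersolution near infinity. We show that $\phi^p$ can be replaced by $\phi^{p-\alpha}u^\alpha$ whenever $0\le\alpha<\alpha_p$, where
\begin{equation}\label{eq-alpha}
\alpha_p:=\inf_{r\in\R\setminus\{1\}}h_p(r),\qquad h_p(r):=\frac{|r|^p-pr+p-1}{(r-1)(|r|^{p-2}r-1)}\,.
\end{equation}
At $\alpha=\alpha_p$ a weak-type estimate holds (Theorems~\ref{thm-crit} and \ref{thm-sub}), but integrability may fail. One has $\alpha_2=1$, whereas for $p\neq2$ the exponent is smaller than both of the values $1$ and $p-1$ suggested by the $p$-Laplacian. There is always a choice of $u$ with $u/\phi\to\infty$ (Corollary~\ref{cor-strict}), so \eqref{eq-kp} is improved for every operator. The additional regularity assumed in \cite{kp} for $p<2$ is not needed. For an individual subcritical operator, Theorem~\ref{thm-dual} describes all admissible integral weights and gives a converse. For nonsymmetric linear operators the weak-type estimate holds with an unavoidable logarithmic loss (Theorem~\ref{thm-lin}).

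\smallskip

In the opposite direction, one asks for Hardy-weights which are optimal in the sense of Devyver, Fraas and Pinchover \cite{dfp}. The linear construction in \cite{dfp} requires a positive solution $u$ such that $G/u\to0$ at infinity, where $G$ is the Green function. By Ancona \cite{an}, such a solution exists for symmetric operators, but not for all nonsymmetric ones. The $p$-Laplacian is treated in \cite{dp}. With a potential $V$, Versano \cite{v} and, for strictly positive weights, Das, Keller and Pinchover \cite{dkp2} assume that the operator with potential $(p/(p-1))^{p-1}V$ is subcritical. They also assume that it has a Green potential which vanishes at infinity and satisfies integral conditions involving $V$. Theorem~\ref{thm-opt} shows that subcriticality alone suffices, in both the quasilinear and the nonsymmetric case. Unlike the weights in those papers, ours are not given by a formula.

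\smallskip

Section~\ref{s-prelim} collects the notation and the tools. The theorems are stated and proved in Section~\ref{s-main}, and the examples in Section~\ref{s-examples} show that the rates are optimal.

\section{\bf Preliminaries}\label{s-prelim}

\subsection{Notation}
Throughout, $\Gw\subset\R^N$ is a domain, $N\ge2$, and $1<p<\infty$.
\begin{itemize}
\item $S_1\Subset S_2$ means that $\overline{S_1}$ is a compact subset of the interior of $S_2$. We put $S^c:=\Gw\setminus S$.
\item $K$ and $\K$ are nonempty compact sets with $K\Subset\K\Subset\Gw$.
\item $\Gw_1\Subset\Gw_2\Subset\cdots$ is an exhaustion of $\Gw$ by smooth domains, and $x_0\in\Gw_1$. We write $x\to\bar\infty$ if $x$ leaves every compact subset of $\Gw$.
\item A {\em bump} is a nonzero nonnegative function in $C_c^\infty(\Gw)$.
\item $\D$ is the cone of nonnegative functions in $W^{1,p}(\Gw)$ with compact support in $\Gw$.
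\item $f\asymp g$ means that $C^{-1}g\le f\le Cg$ for a constant $C>0$.
\end{itemize}

\subsection{The quasilinear case}
We consider
\begin{gather*}
Lu=L(A,V)u:=-\nabla\cdot\big(|\nabla u|_A^{p-2}A\nabla u\big)+V|u|^{p-2}u,\\
Q[\varphi]:=\int_\Gw\big(|\nabla\varphi|_A^p+V|\varphi|^p\big)\dx,
\end{gather*}
where $|\xi|_A^2=A\xi\cdot\xi$, and we abbreviate $L(A,V-W)$ to $L-W$. Our only regularity assumption is hypothesis (H0) of \cite{kp,pp}: the matrix $A$ is symmetric, locally bounded and locally uniformly positive definite, and $V$ lies in the local Morrey space $M^q_\loc(p;\Gw)$ defined there. Solutions and supersolutions are weak ones in $W^{1,p}_\loc$. The assumption on $V$ enters only through the following facts \cite[Section~2 and Theorem~4.3]{pp}.
\begin{itemize}
\item (Morrey--Adams inequality) For a smooth domain $\omega\Subset\Gw$ and $\delta>0$ there is $C$ such that $\int_\omega|V||f|^p\dx\le\int_\omega(\delta|\nabla f|_A^p+C|f|^p)\dx$ for all $f\in W^{1,p}(\omega)$.
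\item Nonnegative solutions are continuous and satisfy the local Harnack inequality. A nonzero nonnegative supersolution in a domain is locally bounded away from zero.
\item (Harnack principle) Let $U_n\to U$ in $L^\infty_\loc(\Gw)$, and let $v_n$ be positive solutions of $(L-U_n)v_n=0$ in $\Gw_n$ with $v_n(x_0)=1$. Then a subsequence converges locally uniformly to a positive solution of $(L-U)v=0$ in $\Gw$.
\item $Q\ge0$ on $C_c^\infty(\Gw)$ if and only if $L$ has a positive solution, or equivalently a positive supersolution, in $\Gw$. We then write $L\ge0$.
\end{itemize}

\begin{definition}
Let $L\ge0$ and let $\omega\subset\Gw$ be open. The set $\HH(\omega)$ of {\em Hardy-weights} in $\omega$ consists of the measurable $W\ge0$ such that
\begin{equation}\label{eq-hardy}
\int_\omega W|\varphi|^p\dx\le Q[\varphi]\qquad\forall\,\varphi\in C_c^\infty(\omega).
\end{equation}
The operator $L$ is {\em critical} if $\HH(\Gw)=\{0\}$, and {\em subcritical} otherwise.
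\end{definition}

By density and Fatou's lemma, \eqref{eq-hardy} extends to all $\varphi\in\D$ supported in $\omega$.

\begin{definition}\label{def-min}
A positive solution $\phi$ in $K^c$ has {\em minimal growth} at infinity if the following holds for every smooth compact set $K_1$ with $K\Subset K_1\Subset\Gw$. If $v$ is a positive supersolution in $K_1^c$, continuous up to $\partial K_1$, and $\phi\le v$ on $\partial K_1$, then $\phi\le v$ in $K_1^c$.
\end{definition}

We shall use the Bregman distance of $|\cdot|_A^p$ and the Picone expression
$$
D(\xi,\eta):=|\xi|_A^p+(p-1)|\eta|_A^p-p|\eta|_A^{p-2}A\eta\cdot\xi,\qquad
R(\psi,v):=D\Big(\nabla\psi,\frac{\psi\nabla v}{v}\Big),
$$
where $\psi\ge0$ and $v>0$. Both are nonnegative, and $R$ is $p$-homogeneous in $\psi$. Note that $R(\min\{\psi_1,\psi_2\},v)$ equals $R(\psi_1,v)$ a.e.\ on $\{\psi_1\le\psi_2\}$ and $R(\psi_2,v)$ a.e.\ elsewhere. The next lemma is well known, see \cite{ah,dasp}.

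\begin{lemma}\label{lem-picone}
Let $v$ be a positive supersolution in an open set $\omega\subset\Gw$, and let $\psi\in\D$ be supported in $\omega$. Then
\begin{enumerate}
\item[(i)] $Q[\psi]\ge\int_\omega R(\psi,v)\dx$, with equality if $v$ is a solution and $\psi$ is bounded;
\item[(ii)] $Q[\min\{\psi,v\}]\le Q[\psi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $\psi$ we have Picone's identity
\begin{equation}\label{eq-picone}
R(\psi,v)=|\nabla\psi|_A^p-|\nabla v|_A^{p-2}A\nabla v\cdot\nabla(\psi^pv^{1-p}).
\end{equation}
Testing $Lv\ge0$ with $\psi^pv^{1-p}$ gives (i), and testing with $(\psi^pv^{1-p}-v)^+$ gives (ii). For unbounded $\psi$, apply the inequalities to $\min\{\psi,k\}$ and let $k\to\infty$.
\end{proof}

For $L\ge0$ and a bump $\chi$ we set
$$
\lambda(\chi):=\inf\Big\{Q[\varphi]:\ \varphi\in C_c^\infty(\Gw),\ \int_\Gw\chi|\varphi|^p\dx=1\Big\}.
$$
We need the following form of the ground state alternative. We include a proof because \cite{pp} assumes more than (H0) when $p<2$.

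\begin{lemma}\label{lem-gs}
Let $L\ge0$, let $\chi$ be a bump, and let $Q_0$ be the functional of $L_0:=L-\lambda(\chi)\chi$. There are a positive solution $\phi$ of $L_0\phi=0$ in $\Gw$ and functions $\varphi_n\in\D$ such that
\begin{equation}\label{eq-null}
\varphi_n\le\phi\ \text{ in }\Gw,\qquad\varphi_n=\phi\ \text{ in }\Gw_n,\qquad Q_0[\varphi_n]\to0 .
\end{equation}
The operator $L_0$ is critical, and all its positive supersolutions in $\Gw$ are multiples of $\phi$. In particular, $L$ is critical if and only if $\lambda(\chi)=0$.
\end{lemma}

The function $\phi$ is the {\em ground state} of $L_0$.

\begin{proof}
For large $n$, minimize $Q[f]+n^{-1}\int|f|^p\dx$ over $f\in W_0^{1,p}(\Gw_n)$ with $\int\chi|f|^p\dx=1$. By the Morrey--Adams inequality there is a minimizer $f_n\ge0$. The minima $\lambda_n$ tend to $\lambda(\chi)$, and $(L+n^{-1}-\lambda_n\chi)f_n=0$ in $\Gw_n$. Harnack's inequality gives $f_n(x_0)\asymp1$. Hence a subsequence converges locally uniformly to a positive solution $\phi$ of $L_0\phi=0$. By Lemma~\ref{lem-picone}(ii),
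$$
0\le Q_0[\min\{2f_n,\phi\}]\le2^p\big(\lambda_n-\lambda(\chi)\big),
$$
so a subsequence of $\min\{2f_n,\phi\}$ satisfies \eqref{eq-null}. If $W$ is a Hardy-weight and $v$ is a positive supersolution for $L_0$, then $\int_{\Gw_n}W\phi^p\dx$ and $\int_{\Gw_n}R(\phi,v)\dx$ are at most $Q_0[\varphi_n]$. Thus $W=0$ and $\nabla\log\phi=\nabla\log v$.
\end{proof}

The exponent \eqref{eq-alpha} measures the asymmetry of $D$.

\begin{lemma}\label{lem-sym}
For all $\xi,\eta\in\R^N$,
\begin{equation}\label{eq-sym}
\alpha_p\big(D(\xi,\eta)+D(\eta,\xi)\big)\le p\,D(\xi,\eta).
\end{equation}
The infimum in \eqref{eq-alpha} is attained at some $r\notin\{0,\pm1\}$. Moreover, $\alpha_2=1$, and $0<\alpha_p<\min\{1,p-1\}$ if $p\ne2$.
\end{lemma}

\begin{proof}
For fixed $|\xi|_A$ and $|\eta|_A$, both sides of \eqref{eq-sym} are affine in $A\xi\cdot\eta$. It therefore suffices to take $\xi=r\eta$, in which case \eqref{eq-sym} is the definition of $\alpha_p$.

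We have $h_2\equiv1$. In general $h_p$ extends to a positive continuous function on $[-\infty,\infty]$, with $h_p(0)=p-1$, $h_p(\pm1)=p/2$ and $h_p(\pm\infty)=1$. For $s>0$,
$$
h_p(-s)=1+\frac{(p-1)s+p-2-s^{p-1}}{(1+s)(1+s^{p-1})}\,.
$$
This is less than $1$ if $p>2$ and $s$ is large, and less than $p-1$ if $p<2$ and $s$ is small. The remaining claims follow.
\end{proof}

\begin{remark}
In convex optimization $\alpha_p/(p-\alpha_p)$ is known as the symmetry coefficient of $|\cdot|^p$ \cite{bbt}. Its independence of the dimension was shown by Nilsson and Giselsson \cite{ng}. The values and asymptotics in \cite{ng} give $\alpha_4=2-2/\sqrt3$ and $\alpha_p\to1/2$ as $p\to\infty$.
\end{remark}

Finally, we recall the pointwise estimate behind the simplified energy of \cite[Lemma~2.2]{ptt}. If $v\in W^{1,p}_\loc(\Gw)$ is positive and continuous, $\eta=\nabla v/v$ and $w\ge0$, then
$$
R(vw,v)\asymp v^p|\nabla w|_A^2\big(w|\eta|_A+|\nabla w|_A\big)^{p-2},
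$$
with constants depending only on $p$. Put $T(s):=\min\{1,(4s-1)^+\}$ and
$$
J_v[F]:=\int_\Gw v^p|\nabla F|_A^2\big(|\eta|_A+|\nabla F|_A\big)^{p-2}\dx .
$$
For $0\le F\le1$ and $0<\delta\le1$ it follows that
\begin{equation}\label{eq-J}
\begin{gathered}
J_v[T(w)]\le C\int_\Gw R(vw,v)\dx,\qquad \int_\Gw R(vF^2,v)\dx\le CJ_v[F],\\
J_v[\delta F]\le\delta^{\min\{p,2\}}J_v[F].
\end{gathered}
\end{equation}
For the first bound, note that $\nabla T(w)=0$ a.e.\ outside $\{1/4<w<1/2\}$. For the second, note that $F^2|\eta|_A+|\nabla F^2|_A$ lies between $F^2$ and $2$ times $|\eta|_A+|\nabla F|_A$, and that $F^{2p-2}\le1$. The third is immediate.

\subsection{The linear case}
We also consider
$$
Pu:=-\nabla\cdot(A\nabla u+u\tilde b)+b\cdot\nabla u+cu ,
$$
with $A$ as above and real coefficients $b,\tilde b\in L^q_\loc$, $c\in L^{q/2}_\loc$, where $q>N$. Its formal adjoint is $P^*$. We write $P\ge0$ in an open set if $P$ has a positive supersolution, or equivalently a positive solution, there. A Hardy-weight is now a function $0\le W\in L^{q/2}_\loc$ with $P-W\ge0$. Criticality and minimal growth are defined as before. The Harnack inequality and the Harnack principle remain valid. We use the following standard facts, see \cite{dfp,p07} and the references therein.
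\begin{enumerate}
\item[(P1)] $P$ is nonnegative, critical or subcritical if and only if $P^*$ is. It is critical if and only if it has a unique positive supersolution up to a constant factor. This {\em ground state} is a solution of minimal growth.
\item[(P2)] If $P\ge0$ in $\Gw$, then $P$ is subcritical in every subdomain whose complement in $\Gw$ has interior points. If $P$ is subcritical and $\chi$ is a bump, then $P-\lambda(\chi)\chi$ is critical for some $\lambda(\chi)>0$.
\item[(P3)] A subcritical $P$ has a minimal positive Green operator $G$, whose transpose $G^*$ is that of $P^*$. If $Z>0$ and $PZ\ge g\ge0$, then $Z\ge Gg$. For a bump $\chi$, the function $G\chi$ has minimal growth and is the increasing limit of the Dirichlet Green potentials $G^{\Gw_n}\chi$.
\item[(P4)] The minimum of two supersolutions is a supersolution. Let $v_0,v_1$ be positive and locally bounded, with $Pv_i\ge W_iv_i$, and let $0<\theta<1$. Then $Z=v_0^{1-\theta}v_1^\theta$ satisfies $PZ\ge((1-\theta)W_0+\theta W_1)Z$. This is the {\em supersolution construction}.
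\end{enumerate}

\begin{definition}[\cite{dfp,dp}]
Let $\LL$ be $L$ or $P$, and let $W$ be a Hardy-weight in $\Gw$ with the local regularity required of the potential. Then $W$ is {\em optimal} if:
\begin{itemize}
\item $\LL-W$ is critical;
\item $\int_\Gw Wv^p\dx=\infty$ if $\LL=L$, and $\int_\Gw Wvv^*\dx=\infty$ if $\LL=P$, where $v$ and $v^*$ are the ground states of $\LL-W$ and $P^*-W$;
\item there are no $\lambda>1$ and $K$ such that $\LL-\lambda W\ge0$ in $K^c$.
\end{itemize}
\end{definition}

\section{\bf Main results}\label{s-main}

\subsection{The quasilinear critical case}

\begin{theorem}\label{thm-crit}
Let $L$ be critical in $\Gw$ with ground state $\phi$, and let $u$ be a positive supersolution in $K^c$. There is a constant $C$ such that for all $W\in\HH(K^c)$ and $t\ge1$,
\begin{equation}\label{eq-weak}
\int_{\K^c\cap\{u>t\phi\}}W\phi^p\dx\ \le\ \int_{\K^c}W\min\{\phi,u/t\}^p\dx\ \le\ C\,t^{-\alpha_p}.
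\end{equation}
Consequently, $W\in L^1\big(\K^c,\phi^pF(u/\phi)\dx\big)$ for every nondecreasing function $F:(0,\infty)\to[0,\infty)$ with
\begin{equation}\label{eq-F}
\int_1^\infty\frac{F(t)}{t^{1+\alpha_p}}\dt<\infty .
\end{equation}
In particular, $W\in L^1(\K^c,\phi^{p-\alpha}u^\alpha\dx)$ for $0\le\alpha<\alpha_p$.
\end{theorem}

\begin{proof}
We evaluate the energy of $\min\{\phi,u/t\}$ twice, relative to $\phi$ and relative to $u$, and compare the results by means of \eqref{eq-sym}.

Let $\varphi_n$ be as in \eqref{eq-null}, where now $Q_0=Q$, and let $n$ be so large that $\K\subset\Gw_n$. Choose $f\in C^\infty(\Gw)$ with $0\le f\le1$, $f=0$ near $K$ and $f=1$ in $\K^c$. Define
$$
E(t):=\int_\K R(fu,\phi)\dx+\int_{\K^c\cap\{u<t\phi\}}R(u,\phi)\dx,\qquad e(t):=t^{-p}E(t).
$$

{\em Step 1: $E(t)$ is finite.} The first integral is finite by Lemma~\ref{lem-picone}(i), applied to $\zeta fu$, where $\zeta$ is a bump equal to $1$ near $\K$. For the second, both parts of the lemma give
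\begin{align*}
t^{-p}\int_{\Gw_n\cap\K^c\cap\{u<t\phi\}}R(u,\phi)\dx&\le Q[\min\{f\varphi_n,u/t\}]\\
&\le Q[f\varphi_n]\le\int_\K R(f\phi,\phi)\dx+Q[\varphi_n].
\end{align*}
Now let $n\to\infty$.

{\em Step 2: two bounds by $e(t)$.} The function $\psi_n:=\min\{\varphi_n,fu/t\}\in\D$ is bounded and supported in $K^c$. Since $\varphi_n\le\phi$, we have
$$
Q[\psi_n]=\int_\Gw R(\psi_n,\phi)\dx\le t^{-p}\int_{\{fu<t\phi\}}R(fu,\phi)\dx+Q[\varphi_n]\le e(t)+o(1).
$$
On the other hand, $Q[\psi_n]$ is at least $\int_{K^c}W\psi_n^p\dx$ and at least $\int_{K^c}R(\psi_n,u)\dx$. As $\psi_n=\min\{\phi,u/t\}$ in $\Gw_n\cap\K^c$, letting $n\to\infty$ yields
\begin{equation}\label{eq-two}
\int_{\K^c}W\min\{\phi,u/t\}^p\dx\le e(t),\qquad\int_{\K^c\cap\{u\ge t\phi\}}R(\phi,u)\dx\le e(t).
\end{equation}

{\em Step 3: a differential inequality.} Put $I(t):=p\int_t^\infty s^{-p-1}E(s)\ds$. By Tonelli's theorem,
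$$
I(t)=e(t)+\int_{\K^c\cap\{u\ge t\phi\}}(\phi/u)^pR(u,\phi)\dx .
$$
With $\xi=\nabla\phi/\phi$ and $\eta=\nabla u/u$, inequality \eqref{eq-sym} gives
$$
(\phi/u)^pR(u,\phi)=\phi^pD(\eta,\xi)\le\Big(\frac p{\alpha_p}-1\Big)\phi^pD(\xi,\eta)=\Big(\frac p{\alpha_p}-1\Big)R(\phi,u).
$$
The second bound in \eqref{eq-two} now shows that $e(t)\le I(t)\le(p/\alpha_p)\,e(t)<\infty$. Hence $I$ is locally absolutely continuous, and
$$
tI'(t)=-p\,e(t)\le-\alpha_pI(t)\qquad\text{for a.e. }t .
$$
Thus $e(t)\le I(t)\le I(1)\,t^{-\alpha_p}$ for $t\ge1$, and \eqref{eq-weak} follows from the first bound in \eqref{eq-two}.

Finally, splitting into the sets $\{2^j<u/\phi\le2^{j+1}\}$ gives
$$
\int_{\K^c}W\phi^pF(u/\phi)\dx\le F(1)\int_{\K^c}W\phi^p\dx+C\sum_{j\ge0}F(2^{j+1})\,2^{-j\alpha_p}.
$$
The first term is finite by \eqref{eq-weak} with $u=\phi$ and $t=1$. The series converges by \eqref{eq-F}.
\end{proof}

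\subsection{The quasilinear subcritical case}

\begin{theorem}\label{thm-sub}
Let $L$ be subcritical in $\Gw$. Let $\phi$ be a positive solution in $K^c$ of minimal growth, and let $u$ be a positive supersolution in $K^c$. Then the conclusions of Theorem~\ref{thm-crit} hold for all $W\in\HH(K^c)$, and in particular for all $W\in\HH(\Gw)$.
\end{theorem}

\begin{proof}
Take a smooth compact set $K_1$ with $K\Subset K_1\Subset\K$ and a bump $\chi$ supported in $K_1$. The operator $L_0=L-\lambda(\chi)\chi$ is critical and agrees with $L$ in $K_1^c$. Let $\phi_0$ be its ground state. By minimal growth, $\phi\le M\phi_0$ in $K_1^c$ for some $M\ge1$. Hence $\min\{\phi,u/t\}\le M\min\{\phi_0,u/t\}$ there. Theorem~\ref{thm-crit} for $L_0$ and $K_1$ gives \eqref{eq-weak}, and the other conclusions follow from it as before.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm-crit} uses \eqref{eq-sym} only for the logarithmic gradients of the ground state and of $u$. Suppose that $V=0$. If $u=1$, then $\alpha_p$ can be replaced by $1$, and if the ground state is constant, then it can be replaced by $p-1$. So every Hardy-weight of a subcritical $p$-Laplacian lies in $L^1(\K^c,\phi^{p-1+\varepsilon}\dx)$ for $0<\varepsilon\le1$. This closes the gap between the exponents $p-1$ and $p$ in \cite[Remark~3.3]{kp}.

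In these special cases, and for $p=2$, one could also argue by the classical capacity estimate for level sets. That estimate relies on adding multiples of one solution to another, which is not possible for general $V$ when $p\ne2$.
\end{remark}

\subsection{All admissible integral weights}
We now fix a subcritical operator $L$. For measurable $\rho:\Gw\to[0,\infty]$ and $0\le v\in L^p_\loc(\Gw)$, put
\begin{gather*}
\|\rho\|_*:=\sup_{W\in\HH(\Gw)}\int_\Gw W\rho\dx,\\
\overline Q[v]:=\inf\Big\{\liminf_{k\to\infty}Q[\psi_k]:\ \psi_k\in\D,\ \psi_k\to v\text{ in }L^p_\loc(\Gw)\Big\}.
\end{gather*}
Let $\mathcal S$ be the set of positive supersolutions $v$ in $\Gw$ of finite energy, that is, with $\overline Q[v]<\infty$. Compare the following theorem with the capacitary criterion of \cite{dasp}, and with the description of the K\"othe duals of spaces of Sobolev multipliers in \cite{op}.

\begin{theorem}\label{thm-dual}
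Let $L$ be subcritical in $\Gw$, and let $\rho\ge0$ be measurable and not a.e.\ zero.
\begin{enumerate}
\item[(i)] We have $\|\rho\|_*=\inf\{\overline Q[v]:v^p\ge\rho\text{ a.e.}\}$. If finite, the infimum is attained by some $v\in\mathcal S$.
\item[(ii)] $\HH(\Gw)\subset L^1(\Gw,\rho\dx)$ if and only if $\rho\le v^p$ a.e.\ for some $v\in\mathcal S$.
\item[(iii)] A measurable $W\ge0$ has a positive multiple in $\HH(\Gw)$ if and only if $W\in L^1(\Gw,v^p\dx)$ for every $v\in\mathcal S$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Fatou's lemma,
\begin{equation}\label{eq-easy}
\int_\Gw Wv^p\dx\le\overline Q[v]\qquad\forall\,W\in\HH(\Gw).
\end{equation}
This gives ``$\le$'' in (i), ``if'' in (ii) and ``only if'' in (iii). In Steps 2 and 3 we assume that $m:=\|\rho\|_*<\infty$.

{\em Step 1: the sets $\{\psi\in\D:Q[\psi]\le M\}$ are bounded in $W^{1,p}_\loc(\Gw)$.} They are bounded in $L^p_\loc$, since $\lambda(\chi)>0$ for every bump $\chi$. To bound the gradient we may assume that $\psi$ is bounded. Let $z$ be a positive solution in $\Gw$ and $\eta=\nabla z/z$. Let $\zeta\le1$ be a bump and $g=\zeta\psi$. Testing $Lz=0$ with $g^pz^{1-p}$, and using \eqref{eq-picone} and $\int\zeta^pR(\psi,z)\dx\le Q[\psi]$, we get
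$$
\int\zeta^p|\nabla\psi|_A^p\dx\le Q[\psi]+\int|V|g^p\dx+p\int|g\eta|_A^{p-1}\psi|\nabla\zeta|_A\dx .
$$
Young's inequality gives $|g\eta|_A^p\le C(R(g,z)+|\nabla g|_A^p)$. Hence, by Lemma~\ref{lem-picone},
$$
\int|g\eta|_A^p\dx\le C\int\big(|\nabla g|_A^p+|V|g^p\big)\dx.
$$
By the Young and Morrey--Adams inequalities the gradient terms can now be absorbed, which leaves
$$
\int\zeta^p|\nabla\psi|_A^p\dx\le2Q[\psi]+C_\zeta\int_{\supp\zeta}\psi^p\dx .
$$

{\em Step 2: duality.} We use the hidden convexity of $Q$, cf.\ \cite{ds}. If $\psi_1,\psi_2\in\D$, then $\psi=(\psi_1^p+\psi_2^p)^{1/p}\in\D$. H\"older's inequality gives $|\nabla\psi|_A^p\le|\nabla\psi_1|_A^p+|\nabla\psi_2|_A^p$, so $Q[\psi]\le Q[\psi_1]+Q[\psi_2]$. Therefore
$$
\Phi_k(g):=\inf_{\psi\in\D}\Big\{Q[\psi]+k\int_{\Gw_k}(g-\psi^p)^+\dx\Big\}
$$
is a sublinear functional on $L^1(\Gw_k)$, and $0\le\Phi_k(g)\le k\int_{\Gw_k}g^+\dx$.

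Let $\rho_k=\min\{\rho,k\}$. By the Hahn--Banach theorem there is a function $W_k$ with $0\le W_k\le k$ such that $\int_{\Gw_k}W_kg\dx\le\Phi_k(g)$ for all $g$, with equality for $g=\rho_k$. Since $\Phi_k(\psi^p)\le Q[\psi]$, the extension of $W_k$ by zero belongs to $\HH(\Gw)$. Thus $\Phi_k(\rho_k)\le m$, and there are $\psi_k\in\D$ with
$$
Q[\psi_k]+k\int_{\Gw_k}(\rho_k-\psi_k^p)^+\dx\le m+\frac1k\,.
$$
By Step 1, a subsequence converges to some $v$ weakly in $W^{1,p}_\loc$, strongly in $L^p_\loc$ and a.e. Then $v^p\ge\rho$ a.e.\ and $\overline Q[v]\le m$.

{\em Step 3: $v$ is a supersolution.} Let $\zeta$ be a bump and $v_\varepsilon=v+\varepsilon\zeta$, where $\varepsilon>0$. Take a bump $\theta\le1$ equal to $1$ near $\supp\zeta$, and put $\tilde\psi_k=\theta v_\varepsilon+(1-\theta)\psi_k\in\D$. Then $\tilde\psi_k\to v_\varepsilon$ in $L^p_\loc$, and
$$
\nabla\tilde\psi_k=\theta\nabla v_\varepsilon+(1-\theta)\nabla\psi_k+(v-\psi_k)\nabla\theta .
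$$
The last term tends to zero in $L^p$. Also $\int_{\supp\theta}|V||\psi_k-v|^p\dx\to0$, by the Morrey--Adams inequality. By convexity of $|\cdot|_A^p$ it follows that
$$
Q[\tilde\psi_k]\le Q[\psi_k]+\int\theta\big(|\nabla v_\varepsilon|_A^p-|\nabla\psi_k|_A^p\big)\dx+\int V(v_\varepsilon^p-v^p)\dx+o(1).
$$
Using \eqref{eq-easy} and weak lower semicontinuity, we obtain
$$
m\le\overline Q[v_\varepsilon]\le m+\int_{\supp\zeta}\big(|\nabla v_\varepsilon|_A^p-|\nabla v|_A^p+V(v_\varepsilon^p-v^p)\big)\dx .
$$
Subtracting $m$, dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $Lv\ge0$. As $v\ne0$, it is positive. This proves (i).

{\em Step 4: the remaining implications.} If $\|\rho\|_*=\infty$, choose $W_k\in\HH(\Gw)$ with $\int W_k\rho\dx\ge2^k$. Then $\sum_{k\ge1}2^{-k}W_k$ is a Hardy-weight which is not in $L^1(\Gw,\rho\dx)$. So (ii) follows from (i).

If no positive multiple of $W$ is a Hardy-weight, there are $\psi_k\in\D$ with $Q[\psi_k]\le2^{-k}$ and $\int W\psi_k^p\dx\ge1$. Then $\rho=\sum_{k\ge1}\psi_k^p$ satisfies $\|\rho\|_*\le1$. By (i), $\rho\le v^p$ for some $v\in\mathcal S$, and $\int Wv^p\dx=\infty$. This proves (iii).
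\end{proof}

It follows that the weight $\phi^p$ in \eqref{eq-kp} is never the best possible one. For the $p$-Laplacian on parabolic manifolds, supersolutions of the following kind were constructed by Valtorta \cite{val}.

\begin{corollary}\label{cor-strict}
Let $L$ and $\phi$ be as in Theorem~\ref{thm-crit} or Theorem~\ref{thm-sub}, and let $K$ have interior points. Then there is a positive supersolution $u$ in $K^c$ such that, off a null set, $u(x)/\phi(x)\to\infty$ as $x\to\bar\infty$.
\end{corollary}

\begin{proof}
Take a bump $\chi$ supported in $K$. If $L$ is critical, replace it by the subcritical operator $L+\chi$, which agrees with it in $K^c$. Let $\phi_0$, $\varphi_n$ and $Q_0$ be given by Lemma~\ref{lem-gs}. In either case $\phi\le M\phi_0$ in $\K^c$ for some $M$.

Put $F_n=T(\varphi_n/\phi_0)$ and $S_n=\supp\varphi_n$. For large $n$ the function $\psi=\min\{\phi_0(1-F_n)^2,\varphi_j\}$ vanishes on $\supp\chi$. By Lemma~\ref{lem-picone} and \eqref{eq-J},
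$$
Q[\psi]=Q_0[\psi]\le CJ_{\phi_0}[F_n]+Q_0[\varphi_j]\le CQ_0[\varphi_n]+Q_0[\varphi_j].
$$
Since $\psi=\phi_0$ in $\Gw_j\setminus S_n$, letting $j\to\infty$ gives $\|\phi_0^p\mathbf 1_{S_n^c}\|_*\le CQ_0[\varphi_n]\to0$. Hence $\rho=\phi_0^p\sum_k\mathbf 1_{S_{n_k}^c}$ satisfies $\|\rho\|_*<\infty$ for a suitable subsequence. Let $u$ be the supersolution given by Theorem~\ref{thm-dual}(i).
\end{proof}

\subsection{The linear case}
The next theorem strengthens \cite[Theorems~3.5 and 3.6]{kp}, which correspond to $\alpha=0$. It covers both critical and subcritical operators.

\begin{theorem}\label{thm-lin}
Let $P\ge0$ in $\Gw$. Let $\phi$ and $\phi^*$ be positive solutions of minimal growth in $K^c$ for $P$ and $P^*$, respectively. Let $u$ be a positive supersolution and $W$ a Hardy-weight for $P$ in $K^c$. Then there is $C$ such that
\begin{equation}\label{eq-log}
\int_{\K^c}W\min\{\phi,u/t\}\,\phi^*\dx\le C\,\frac{\log t}{t}\qquad\forall\,t\ge3 .
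\end{equation}
In particular, $W\in L^1(\K^c,\phi^{1-\alpha}u^\alpha\phi^*\dx)$ for $0\le\alpha<1$.
\end{theorem}

\begin{proof}
Choose smooth compact sets with $K\Subset K_1\Subset K_2\Subset\K$. By (P2), $P$ has a Green operator $G_1$ in $K_1^c$, defined on each component separately. Let $\zeta$ be a bump supported in $K_1^c$ and positive on $\partial K_2$, and put $z=G_1^*\zeta$. Every component of $K_2^c$ has a boundary point on $\partial K_2$. So $z$ is a supersolution for $P^*$ which is positive and continuous in $K_2^c\cup\partial K_2$.

Let $h$ be a positive solution of $(P-W)h=0$ in $K^c$. By minimal growth, after multiplying $h$ by a constant, we have $\phi\le h$ and $\phi^*\le Cz$ in $K_2^c$.

Put $\psi=\min\{\phi,u/t\}$ and $Z=\psi^{1-\theta}h^\theta$, where $0<\theta<1$. By (P4), $PZ\ge\theta WZ$, and so $Z\ge\theta G_1(WZ)$ by (P3). Integrating against $\zeta$ gives
$$
\theta\int_{K_1^c}WZz\dx\le\int\zeta Z\dx\le t^{\theta-1}\int\zeta\,(u+h)\dx .
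$$
Since $Z\ge\psi$ in $K_2^c$, the choice $\theta=1/\log t$ yields \eqref{eq-log}. The last assertion follows by dyadic splitting, as in Theorem~\ref{thm-crit}.
\end{proof}

\subsection{Existence of optimal Hardy-weights}
In this subsection $\LL$ is $L$ or $P$. To treat both at once, we write $d(v):=v^p$ in the quasilinear case. In the linear case a ``solution'' $v$ stands for a pair of positive solutions $v,v^*$ of the equation and of its adjoint, and $d(v):=vv^*$. All solutions are normalized to equal $1$ at $x_0$.

The key observation is that a distant bump can make the operator critical only if it has a large mass with respect to the new ground state.

\begin{lemma}\label{lem-bump}
Let $\LL$ be subcritical. Let $B_n$ be bumps supported in $\Gw\setminus\overline{\Gw_n}$ such that $\LL-B_n$ is critical, with ground state $v_n$. Then
$$
\lim_{n\to\infty}\int_\Gw B_n\,d(v_n)\dx=\infty .
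$$
\end{lemma}

\begin{proof}
Fix a bump $\chi$ supported in $\Gw_1$.

{\em The quasilinear case.} Suppose that $\int B_nv_n^p\dx\le M$ along a subsequence. By the Harnack principle we may assume that $v_n$ converges locally uniformly to a positive solution $v$ of $Lv=0$ in $\Gw$. Lemma~\ref{lem-gs}, applied to $L-B_n$, gives $\psi_n\in\D$ with $\psi_n=v_n$ in $\Gw_n$ and $Q[\psi_n]\le M+1$.

The functions $F_n=T(\psi_n/v)$ have compact support, and on any given compact set they equal $1$ for large $n$. By Lemma~\ref{lem-picone} and \eqref{eq-J}, $J_v[F_n]\le C$. Pass to a subsequence such that each $F_n$ equals $1$ near $\supp\chi$ and near the supports of its predecessors. The gradients $\nabla F_n$ then have disjoint supports. So for $H_k=k^{-1}(F_1+\dots+F_k)$, estimate \eqref{eq-J} gives
$$
\lambda(\chi)\int_\Gw\chi v^p\dx\le Q[vH_k^2]\le CJ_v[H_k]\le Ck^{1-\min\{p,2\}}\to0 .
$$
This contradicts $\lambda(\chi)>0$.

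{\em The linear case.} We first show the following, cf.\ \cite{p90}. If $W\ge0$ is continuous with compact support, and $Ph\ge Wh$ for a positive continuous function $h$, then
\begin{equation}\label{eq-key}
\int_\Gw Wv_nv_n^*\dx\le\int_\Gw B_nv_nv_n^*\dx .
\end{equation}
By (P3), $z:=G^*(B_nv_n^*)\le v_n^*$, so $(P^*-B_n)z\ge0$. By (P1), $z$ is a multiple of $v_n^*$, and $P^*z=B_nv_n^*$ forces $z=v_n^*$. Next, by (P3) and (P4), the function $Y=v_n^{1-\theta}h^\theta$ satisfies
$$
Y\ge G\big[((1-\theta)B_n+\theta W)Y\big].
$$
Integrating against $B_nv_n^*$ and simplifying, we get $\int WYv_n^*\dx\le\int B_nYv_n^*\dx$. Letting $\theta\to0$ proves \eqref{eq-key}.

Now let $\phi=G\chi$, and let $u_n=\phi-G^{\Gw_n}\chi$, where the last term is extended by zero. This is the Poisson modification of $\phi$ in $\Gw_n$. It is a positive continuous supersolution in $\Gw$ and a solution in $\Gw_n$, and it equals $\phi$ outside $\Gw_n$. By (P3), $\varepsilon_n:=u_n(x_0)\to0$. Fix $0<s<1$ and put
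$$
Z_n=v_n^s(u_n/\varepsilon_n)^{1-s},\qquad h_n=\phi+Z_n,\qquad W_n=\frac{\chi+sB_nZ_n}{h_n}\,.
$$
By (P4), $Ph_n\ge W_nh_n$.

By Harnack's inequality, $v_n$, $v_n^*$ and $u_n/\varepsilon_n$ are comparable to $1$ on $\overline{\Gw_1}$, uniformly in $n\ge2$. Hence $\int\chi h_n^{-1}v_nv_n^*\dx\ge c_1>0$, with $c_1$ independent of $n$ and $s$. By minimal growth, $v_n\ge c_2\phi$ outside $\Gw_1$, with $c_2>0$ independent of $n$. Therefore $Z_n/\phi\ge c_2^s\varepsilon_n^{s-1}\to\infty$ on $\supp B_n$, so $Z_n/h_n\ge1-o(1)$ there. Now \eqref{eq-key} with $W=W_n$ gives
$$
c_1\le\big(1-s+o(1)\big)\int_\Gw B_nv_nv_n^*\dx .
$$
Let $n\to\infty$ and then $s\to1$.
\end{proof}

\begin{theorem}\label{thm-opt}
Let $\LL$ be $L$ or $P$. If $\LL$ is subcritical in $\Gw$, then it admits a strictly positive optimal Hardy-weight $W\in C^\infty(\Gw)$.
\end{theorem}

\begin{proof}
Take a locally finite family of bumps $\chi_j$ with $\sum_j\chi_j>0$ in $\Gw$. Choose $c_j>0$ successively so that each operator $\LL-\sum_{i\le j}c_i\chi_i$ is subcritical. By the Harnack principle, $\LL-\sum_ic_i\chi_i\ge0$. Hence $W_0:=\frac12\sum_ic_i\chi_i$ is smooth and positive, and $\LL_0:=\LL-W_0$ is subcritical.

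Fix a bump $\chi$. We construct functions $0=U_0\le U_1\le\cdots$ in $C_c^\infty(\Gw)$ and integers $1=m_0<m_1<\cdots$ such that for every $k\ge1$:
\begin{enumerate}
\item[(a)] $\supp U_k\subset\Gw_{m_k}$, $U_k=U_{k-1}$ in $\Gw_{m_{k-1}}$, and $\LL_0-U_k$ is subcritical;
\item[(b)] $\LL_0-U_k-\chi/k$ is not nonnegative in $\Gw$;
\item[(c)] $\int U_k\,d(v)\dx>k$ for every normalized positive solution $v$ of the equation $(\LL_0-U_k)v=0$ in $\Gw_{m_k}$.
\end{enumerate}

Suppose that $U_{k-1}$ and $m_{k-1}$ are given. By Lemma~\ref{lem-gs} or (P2), every bump has a positive multiple $B$ for which $\LL_0-U_{k-1}-B$ is critical. By Lemma~\ref{lem-bump}, we can choose such a $B$, supported outside $\overline{\Gw_{m_{k-1}}}$, so that the ground state $w$ satisfies $\int B\,d(w)\dx>k$. Set
$$
U_k=U_{k-1}+(1-1/m)B,\qquad m_k=m .
$$
We claim that (a)--(c) hold for all large $m$. For (a) this is clear. If (b) failed for infinitely many $m$, the Harnack principle would give $\LL_0-U_{k-1}-B-\chi/k\ge0$, contrary to criticality. If (c) failed for infinitely many $m$, it would give a normalized positive solution $v$ for $\LL_0-U_{k-1}-B$ in $\Gw$ with $\int B\,d(v)\dx\le k$. But $v=w$ by uniqueness of the ground state, a contradiction. This completes the construction.

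Let $U=\lim_kU_k$ and $W=W_0+U$. Since $U=U_k$ in $\Gw_{m_k}$, the function $W$ is smooth and positive, and $\LL-W\ge0$ by the Harnack principle. If $\LL-W$ were subcritical, then $\LL_0-U-\chi/k\ge0$ for large $k$. This contradicts (b), because $U_k\le U$. So $\LL-W$ is critical. Property (c) applies to its ground state $v$ for every $k$, whence $\int_\Gw W\,d(v)\dx=\infty$.

The last property of an optimal weight follows as in \cite[Corollaries~3.4 and 3.7]{kp}. If $\LL-\lambda W\ge0$ in $K^c$ with $\lambda>1$, then $(\lambda-1)W$ is a Hardy-weight for $\LL-W$ in $K^c$. Theorem~\ref{thm-crit} or Theorem~\ref{thm-lin}, with $\alpha=0$, then gives $\int_{\K^c}W\,d(v)\dx<\infty$, which is false.
\end{proof}

\section{\bf Examples}\label{s-examples}

\subsection{Example 1}
We show that the exponent in \eqref{eq-weak} and condition \eqref{eq-F} are optimal for all $p$ and $N$. Let $\Gw=\R^N\setminus\{0\}$ and $A=|x|^{2\beta/p}\,\mathrm{Id}$, where $k:=N+\beta-p\ne0$. If $p\ne N$, one can take $A=\mathrm{Id}$. For $V=\mu|x|^{\beta-p}$, the function $|x|^a$ is a solution if and only if
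$$
\mu=g(a):=(p-1)|a|^p+k|a|^{p-2}a .
$$
Let $r\notin\{0,\pm1\}$ be a minimizer in \eqref{eq-alpha}, and put
$$
b=-\frac{k\,(|r|^{p-2}r-1)}{(p-1)(|r|^p-1)}\,,\qquad a=rb .
$$
Then $a\ne b$, and direct substitution gives
$$
g(a)=g(b),\qquad pa+k=b(r-1)h_p(r)=-\alpha_p(b-a).
$$
We take $\mu=g(a)$. In terms of $\tau:=|x|^{b-a}$ we have
\begin{equation}\label{eq-tau}
|x|^{pa+k}=\tau^{-\alpha_p},\qquad|x|^{pb+k}=\tau^{p-\alpha_p}.
\end{equation}
The function $g$ has a unique minimum point, namely $-k/p$. Hence
$$
W:=\big(\mu-g(-k/p)\big)|x|^{\beta-p}>0 .
$$
As $|x|^{-k/p}$ is a positive solution for $L-W$, the function $W$ is a Hardy-weight for $L$ in $\Gw$.

Let $K=\{1/2\le\tau\le2\}$. Choose a function $\gamma$ on $(0,\infty)$ such that $|\gamma|^{p-2}\gamma$ is smooth, $\gamma(|x|)=a$ where $\tau\ge2$, and $\gamma(|x|)=b$ where $\tau\le1/2$. Put
$$
\phi(x)=\exp\int_1^{|x|}\frac{\gamma(s)}{s}\ds .
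$$
Then $L(A,\tilde V)\phi=0$ in $\Gw$ for a continuous potential $\tilde V$ which equals $V$ in $K^c$.

By \eqref{eq-tau}, $\int_\Gw\phi^p|x|^{\beta-p}\dx<\infty$. Take cut-off functions $\zeta_n$ which equal $1$ on $\{1/n\le|x|\le n\}$ and satisfy $|\nabla\zeta_n|\le C/|x|$. Then $\int_\Gw R(\zeta_n\phi,\phi)\dx\to0$. So $L(A,\tilde V)$ is critical with ground state $\phi$. Since $A$ is smooth and $\tilde V$ is continuous, $\phi$ has minimal growth by the Main Theorem of \cite{pp}.

Thus $\phi$, $W$ and $u=|x|^b$ satisfy the hypotheses of Theorem~\ref{thm-crit} for $L(A,\tilde V)$ and those of Theorem~\ref{thm-sub} for $L(A,V)$. The ratio $u/\phi$ is bounded on $\{\tau\le2\}$ and is a constant multiple of $\tau$ on $\{\tau\ge2\}$. By \eqref{eq-tau} there is $c>0$ such that
$$
\int_{\K^c\cap\{u>t\phi\}}W\phi^p\dx=c\,t^{-\alpha_p}\qquad\text{for all large }t .
$$
In particular, $W\in L^1(\K^c,\phi^pF(u/\phi)\dx)$ if and only if \eqref{eq-F} holds.

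\subsection{Example 2}
For Schr\"odinger operators, Theorem~\ref{thm-crit} with $p=2$ gives the rate $1/t$. We show that without symmetry the factor $\log t$ in \eqref{eq-log} cannot be replaced by $o(\log t)$.

Let $\Gw=\R^2\setminus\{0\}$, with points $x=(s,y)$. Put $\Gamma=s^{-1/2}e^{-y^2/(4s)}$ for $s>0$, and $\Gamma=0$ for $s\le0$. Let $\gamma$ be smooth and nondecreasing, with $\gamma=0$ on $(-\infty,1]$ and $\gamma=1$ on $[2,\infty)$. With $s_k=2^{-2^k}$, define
$$
g(s)=\sum_{k\ge1}s_k^{1/4}\gamma(s/s_k),\qquad u=\Gamma+2+s,\qquad h=g\Gamma+2+s .
$$
Since $|g^{(j)}(s)|\le C_js^{-j}$ for $s>0$, the functions $u$ and $h$ are smooth in $\Gw$. They satisfy
$$
(\partial_s-\partial_y^2)u=1,\qquad(\partial_s-\partial_y^2)h=g'\Gamma+1 .
$$
Summing a locally finite partition of unity with small positive coefficients, we find $\varepsilon\in C^\infty(\Gw)$ such that $0<\varepsilon\le1$ and $|\partial_s(\varepsilon\partial_su)|+|\partial_s(\varepsilon\partial_sh)|\le1$. Let $b\in C_c^\infty(\R^2;\R^2)$ be divergence-free and equal to $(1,0)$ in the unit disc. Set
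$$
P=-\nabla\cdot A\nabla+b\cdot\nabla,\qquad A=\operatorname{diag}(\varepsilon,1).
$$

We have $P1=P^*1=0$, and we claim that $P$ is critical. Let $v$ be a positive supersolution and $M>1$. Then $w=\min\{1+v,M\}$ is a supersolution. Testing with $\zeta^2/w$, where $\zeta\le1$ is a bump, and integrating the drift term by parts, we get
$$
\int_\Gw\zeta^2|\nabla\log w|_A^2\dx\le4\|\nabla\zeta\|_{L^2}^2+4\log M\,\|b\|_{L^2}\|\nabla\zeta\|_{L^2}.
$$
In the punctured plane one can let $\zeta\to1$ with $\|\nabla\zeta\|_{L^2}\to0$. Hence $w$ is constant for every $M$, and so is $v$. By (P1), $P$ is critical and $\phi=\phi^*=1$.

Let $K=\{1/2\le|x|\le1\}$. In $\{0<|x|<1/2\}$ put $W=g'\Gamma/h$. In $\{|x|>1\}$ put $W=0$ and redefine $u=h=1$. Then $Pu\ge0$ and $Ph\ge Wh$ in $K^c$, so Theorem~\ref{thm-lin} applies.

On the rectangle $X_k=(s_k,2s_k)\times(0,\sqrt{s_k})$ we have $u>\Gamma>t_k:=\frac12s_k^{-1/2}$. For large $k$ this gives $W\ge g'/(g+6\sqrt{s_k})$ on $X_k$. Moreover, $g(s_k)\le\sum_{j>k}s_j^{1/4}\le C\sqrt{s_k}$ and $g(2s_k)\ge s_k^{1/4}$. Consequently, there is $c>0$ such that for all large $k$,
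$$
\int_{\K^c\cap\{u>t_k\phi\}}W\phi\phi^*\dx\ \ge\ \sqrt{s_k}\,\log\frac{g(2s_k)+6\sqrt{s_k}}{g(s_k)+6\sqrt{s_k}}\ \ge\ c\,\frac{\log t_k}{t_k}\,.
$$

\end{document}
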